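\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{enumitem}
\setlist[enumerate,1]{label={(\alph*)}}

\newtheorem{tm}{Theorem}[section]
\newtheorem{pr}[tm]{Proposition}
\newtheorem{lm}[tm]{Lemma}

\theoremstyle{definition}
\newtheorem{df}[tm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[tm]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\LL}{\mathcal L}
\newcommand{\ii}{\sqrt{-1}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dvol}{dvol}

\begin{document}
\title{Periods of holomorphic polygons in a hyperk\"ahler manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider countably many $I$-holomorphic Lagrangians in a hyperk\"ahler
manifold $(M,I,J,K,g)$, intersecting arbitrarily and separated at
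infinity. Solomon and Verbitsky showed that they bound non-constant
$(xJ+yK)$-holomorphic curves of finite energy for only countably many
points $(x,y)$ of the unit circle. We give a short proof of this
theorem. Monotonicity confines each end of a curve to a neighborhood of
the intersection of two Lagrangians, and there Stokes' theorem replaces
the end by a compact cap with the same holomorphic symplectic area. The
proof needs no \L ojasiewicz inequality, no triangulation of analytic
sets, and no convergence of the curve at its punctures. Completeness of
the metric turns out to be unnecessary.
\end{abstract}

\maketitle
\pagestyle{plain}
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Background}
We begin with conventions and notation. Manifolds are second countable.
Maps and differential forms are smooth, up to the boundary if there is
one. Submanifolds are embedded, without boundary, and closed as subsets,
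as is implicit in~\cite{SV}.

\begin{df}
A Riemannian manifold $(M,g)$ is {\bf hyperk\"ahler} if it comes with
parallel orthogonal complex structures $I,J,K$ such that $IJ=-JI=K$. We
put
\[
R_I=\{xJ+yK \mid x,y\in\R,\ x^2+y^2=1\}.
\]
Each $\Theta\in R_I$ has a K\"ahler form
$\omega_\Theta=g(\Theta\,\cdot\,,\cdot)$, and we write
$\Omega=\omega_J+\ii\,\omega_K$.
\end{df}

\begin{df}
A submanifold $L\subset M$ is a {\bf holomorphic Lagrangian} if it is
complex for $I$ and Lagrangian for $\omega_J$.
\end{df}

Since $\omega_K(\xi,\eta)=-\omega_J(\xi,I\eta)$, such an $L$ satisfies
$\Omega|_L=0$. Hence it is Lagrangian for every $\omega_\Theta$ with
$\Theta\in R_I$.

\begin{df}
A map $u$ from a Riemann surface $(\Sigma,j)$ to $M$ is
{\bf $\Theta$-holomorphic} if $du\circ j=\Theta\circ du$. Its
{\bf energy} is $E_g(u)=\int_\Sigma|du|_g^2\dvol$.
\end{df}

The opposite sign in the Cauchy--Riemann equation, which appears
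in~\cite{SV}, replaces $\Theta$ by $-\Theta$ and does not affect what
follows.

Let $\Theta=xJ+yK\in R_I$. For a tangent vector $\xi$, the vectors
$J\xi$ and $K\xi$ are orthogonal and of length $|\xi|$, so
$\Omega(\xi,\Theta\xi)=(x+\ii y)|\xi|^2$. Thus a $\Theta$-holomorphic
map satisfies
\begin{equation}\label{eq:phase}
u^*\Omega=\tfrac12\,(x+\ii y)\,|du|_g^2\dvol .
\end{equation}
In particular, if $0<E_g(u)<\infty$, the number $\int_\Sigma u^*\Omega$
determines $\Theta$.

\subsection{Main results}
Fix a family $\LL=(L_i)_{i\in A}$ of holomorphic Lagrangians in $M$,
with $A$ countable. In the terminology of~\cite{SV}, a {\bf nice}
Riemann surface $\Sigma$ is the complement of finitely many boundary
points, the {\bf punctures}, in a compact connected Riemann surface
whose boundary may be empty. A map $u:\Sigma\to M$ has
{\bf boundary in $\LL$} if each component of $\partial\Sigma$ is
labeled by some $i\in A$ and is mapped into the corresponding $L_i$. The
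labels on the two sides of a puncture specify the two Lagrangians
{\bf adjacent} to it.

Two submanifolds $L,L'$ are {\bf separated at infinity} if
\begin{equation}\label{eq:sep}
\dist_g(L\setminus N,\,L'\setminus N)>0
\end{equation}
for some compact $N\subset M$. The distance to the empty set is
$+\infty$. Our purpose is to give a simple proof of the main theorem
of~\cite{SV}, which is Theorem~1.6 there.

\begin{tm}[Solomon--Verbitsky]\label{tm:main}
Assume that $g$ is complete and that there is a compact $N\subset M$
with $\dist_g(L_i\setminus N,L_j\setminus N)>0$ for all $i,j$. Then
there is a countable set $P\subset R_I$ such that, for
$\Theta\in R_I\setminus P$, every finite energy $\Theta$-holomorphic map
from a nice Riemann surface to $M$ with boundary in $\LL$ is constant.
\end{tm}

The intersections $L_i\cap L_j$ may be arbitrarily singular, and this is
the difficulty. The proof in~\cite{SV} first extends the map
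continuously over its punctures, by means of the Whitney regularity of
analytic sets, the \L ojasiewicz gradient inequality, an isoperimetric
inequality and a decay estimate. It then counts homotopy classes using
the triangulation of analytic sets, and shows that symplectic area is
invariant under homotopies that are merely continuous. We bypass all of
these steps. In particular, we neither use nor reprove the continuous
extension theorem~\cite[Theorem~1.9]{SV}. Instead we prove the following
statement, from which Theorem~\ref{tm:main} follows at once
by~\eqref{eq:phase}.

\begin{tm}\label{tm:period}
Let $M$ be any hyperk\"ahler manifold and $\LL$ any countable family of
holomorphic Lagrangians in $M$. There is a countable subgroup
$\Gamma\subset\C$ such that
\[
\int_\Sigma u^*\Omega\in\Gamma
\]
whenever $\Sigma$ is nice, $\Theta\in R_I$, the map $u:\Sigma\to M$ is
$\Theta$-holomorphic of finite energy with boundary in $\LL$, and the
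two Lagrangians adjacent to each puncture are separated at infinity.
\end{tm}

\begin{rem}
Theorem~\ref{tm:period} does not assume completeness. It also
requires~\eqref{eq:sep} only for the two Lagrangians adjacent to a
puncture, which is how this condition is used in~\cite[Sections
4--6]{SV}. Thus the $L_i$ may be non-compact. For $L=L'$,
condition~\eqref{eq:sep} says that $L$ is compact. Near a puncture where
$u$ has relatively compact image, the condition can be dropped; see
Remark~\ref{rem:bounded}.
\end{rem}

\subsection{Outline of paper}
Section~\ref{sec:exact} constructs a primitive of $\Omega$ on a
neighborhood $U$ of $L_i\cap L_j$, adapted to both Lagrangians.
Section~\ref{sec:ends} shows that a finite energy end eventually stays
in $U$. Section~\ref{sec:periods} shows that compact polygons with
vertices in a countable set have countably many periods.
Section~\ref{sec:proofs} puts these three facts together. The point is
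that the integral of $\Omega$ over an end lying in $U$ can be computed
by Stokes' theorem, whether or not the end converges.

The strategy of reading off $\Theta$ from a countable set of periods is
that of~\cite{SV}. It goes back to Verbitsky's work on compact
subvarieties~\cite{V1,V2}. Leung~\cite{Le} and Lin~\cite{Lin} use the
phase of the period for disks on a single Lagrangian, and it is basic to
holomorphic Floer theory~\cite{DR,KS}. The function $a(\gamma)$ in
Section~\ref{sec:proofs} is the usual symplectic action; a local version
for short paths is constructed differently in~\cite[Sections 4--5]{SV}.
Normalizing a function to vanish on its critical locus, as in
Lemma~\ref{lm:form}, is familiar from Joyce's d-critical
loci~\cite{Jo}. The monotonicity lemma and the proof we include are
standard~\cite{Gr,Si}, and so is its use together with short arcs to
control an end. For related estimates at isolated and at clean
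Lagrangian intersections, see~\cite[Appendix~A]{AK} and~\cite{GV}. Our
contribution is the observation that confinement to $U$ suffices, and
that it needs monotonicity only \emph{away} from the intersection.

\section{Local exactness}\label{sec:exact}

Let $L_0,L_1$ be holomorphic Lagrangians in a hyperk\"ahler manifold
$M$, possibly equal, and put $Z=L_0\cap L_1$. Functions and forms in
this section are complex valued, and need not be holomorphic. Our goal
is the following.

\begin{pr}\label{pr:exact}
There exist an open set $U\supset Z$ in $M$, a $1$-form $\lambda$ on
$U$, and a function $f$ on $L_1\cap U$ such that
\[
d\lambda=\Omega,\qquad \lambda|_{L_0\cap U}=0,\qquad
\lambda|_{L_1\cap U}=df,\qquad f|_Z=0.
\]
\end{pr}

We need one textbook fact about analytic sets~\cite[\S\S2 and 5]{Ch}:
\emph{the regular points of a complex analytic subset of a complex
manifold are dense in it, and the connected components of the regular
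locus form a locally finite family.}

\begin{lm}\label{lm:form}
Let $Z$ be a closed analytic subset of a complex manifold $X$, and let
$\alpha$ be a closed $1$-form on $X$ with $\alpha_p=0$ for all $p\in Z$.
Then on some open set $V\supset Z$ there is a function $f$ with
$df=\alpha$ and $f|_Z=0$.
\end{lm}

\begin{proof}
For $p\in Z$, let $f_p$ be a primitive of $\alpha$ on a ball $W$ around
$p$, with $f_p(p)=0$. It is constant on each component of the regular
locus of $Z\cap W$, and hence on the closure of that component in $W$.
These closures cover $Z\cap W$ and form a locally finite family, so a
small neighborhood of $p$ meets only those that contain $p$. Therefore
$f_p$ vanishes on $Z$ near $p$.

Fix a Riemannian metric on $X$. Choose $r_p>0$ so that $f_p$ is defined
on the ball $B(p,3r_p)$ and vanishes on $Z\cap B(p,3r_p)$. Suppose that
$B(p,r_p)$ meets $B(q,r_q)$, where $p,q\in Z$ and $r_q\leq r_p$. Then
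$B(q,r_q)\subset B(p,3r_p)$. On the connected set $B(q,r_q)$, the
difference $f_p-f_q$ is constant, and it vanishes at $q$. So the
functions $f_p|_{B(p,r_p)}$ glue to the required function on
$V=\bigcup_{p\in Z}B(p,r_p)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:exact}]
Identify a tubular neighborhood $T$ of $L_0$ with the normal bundle, and
let $h:[0,1]\times T\to T$ be fiberwise scaling, $h(\tau,w)=\tau w$. Put
\[
\lambda=\int_0^1\bigl(\iota_{\partial_\tau}h^*\Omega\bigr)\,d\tau .
\]
As $d\Omega=0$ and $\Omega|_{L_0}=0$, the homotopy formula gives
$d\lambda=\Omega$. As $h$ fixes each point $p\in L_0$, the covector
$\lambda_p$ is zero on all of $T_pM$. Hence the restriction $\alpha$ of
$\lambda$ to $X=L_1\cap T$ vanishes at every point of the analytic set
$Z$. Also $d\alpha=\Omega|_X=0$. Take $V$ and $f$ from
Lemma~\ref{lm:form}, and let $U=T\setminus(L_1\setminus V)$. This set is
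open, contains $Z$, and meets $L_1$ exactly in $V$.
\end{proof}

\section{Confinement of ends}\label{sec:ends}

In this section $(M,g,\Theta)$ is a K\"ahler manifold with K\"ahler form
$\omega$, and $L_0,L_1$ are smooth Lagrangian submanifolds. Again
$Z=L_0\cap L_1$. Put
\[
S_\sigma=[\sigma,\infty)\times[0,1]\subset\C,
\]
with coordinate $s+\ii t$. For a map $v:S_0\to M$, let $v_s$ be the path
$t\mapsto v(s,t)$, and let $\ell(v_s)$ be its length. The next
proposition is all we need to know about the behavior of a curve at a
puncture.

\begin{pr}\label{pr:ends}
Assume that $L_0$ and $L_1$ are separated at infinity. Let $v:S_0\to M$
be $\Theta$-holomorphic of finite energy, with $v(s,k)\in L_k$ for
$k=0,1$.
\begin{enumerate}
\item\label{it:short}
There are a point $p\in Z$ and an increasing sequence $s_n\to\infty$
such that $\ell(v_{s_n})\to0$ and $v_{s_n}\to p$ uniformly.
\item\label{it:conf}
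If $U\supset Z$ is open, then $v(S_\sigma)\subset U$ for all large
$\sigma$.
\end{enumerate}
\end{pr}

We use a local form of the monotonicity lemma, which involves only one
Lagrangian; compare~\cite[\S\S4.3 and 4.7]{Si}. Recall that a
$\Theta$-holomorphic map satisfies
$v^*\omega=\frac12|dv|_g^2\,ds\wedge dt$.

\begin{lm}\label{lm:mono}
Let $L\subset M$ be Lagrangian and let $W$ be a neighborhood of a point
$q\in M$. There are a neighborhood $W'$ of $q$ and a constant $\hbar>0$
for which the following holds. Let $v$ be a $\Theta$-holomorphic map
from a closed rectangle $R\subset\C$ to $M$ that sends the corners
outside $W$ and satisfies $v(\partial R)\cap W\subset L$. If $v(R)$
meets $W'$, then $\int_Rv^*\omega\geq\hbar$.
\end{lm}

\begin{proof}
Choose Darboux coordinates $x+\ii y\in\C^m$ centered at $q$ in which $L$
is $\R^m$ if $q\in L$, and is empty otherwise. Write $B_r$ for the open
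coordinate ball of radius $r$, and $|\cdot|$ for the Euclidean norm. Fix
$\epsilon>0$ so that $\overline B_{2\epsilon}$ lies in the chart and in
$W$, and fix $c>0$ so that $\frac12|\cdot|_g^2\geq c\,|\cdot|^2$ on
$\overline B_{2\epsilon}$. Let $W'=B_\epsilon$. For
$\epsilon\leq r\leq2\epsilon$, put
\[
e(r)=\int_{v^{-1}(\overline B_r)}v^*\omega .
\]
This is a non-decreasing function. It is positive, since otherwise $v$
would be locally constant on the non-empty open set $v^{-1}(W')$, hence
constant on $R$, contrary to the assumption on the corners.

By Sard's theorem, almost every $r\in(\epsilon,2\epsilon)$ is a regular
value of $|v|$ and of its restriction to $\partial R$. The level set
$\{|v|=r\}$ then consists of finitely many circles and arcs, the arcs
having endpoints on $\partial R$. Let $\ell(r)$ be the sum of the
Euclidean lengths of the resulting curves in $\C^m$. The primitive
$-y\cdot dx$ of $\omega$ vanishes on $\R^m$, so by Stokes' theorem
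$e(r)$ is the sum of the integrals of $-y\cdot dx$ over these curves.
For such a curve $\beta$, with initial $y$-coordinate $y_0$, we have
\[
\Bigl|\int_\beta y\cdot dx\Bigr|
=\Bigl|\int_\beta (y-y_0)\cdot dx\Bigr|
\leq\operatorname{length}(\beta)^2,
\]
because either $\beta$ is closed or $y_0=0$. Thus $e(r)\leq\ell(r)^2$.

On the other hand, $\bigl|\nabla|v|\bigr|\leq|dv|$, so for almost every
$r$ the coarea formula gives
\[
e'(r)\geq c\int_{\{|v|=r\}}\frac{|dv|^2}{\bigl|\nabla|v|\bigr|}
\geq c\,\ell(r)\geq c\sqrt{e(r)}.
\]
Hence the non-decreasing function $\sqrt e$ has derivative at least
$c/2$ almost everywhere, and $e(2\epsilon)\geq\hbar:=(c\epsilon/2)^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:ends}]
Let $N$ be as in~\eqref{eq:sep}. By the Cauchy--Schwarz inequality,
\[
\int_0^\infty\ell(v_s)^2\,ds\leq E_g(v)<\infty,
\]
so $\ell(v_{s_n})\to0$ along an increasing sequence $s_n\to\infty$.
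By~\eqref{eq:sep}, for large $n$ one endpoint of $v_{s_n}$ lies in $N$.
After passing to a subsequence, these endpoints converge to a point $p$,
and then so do the whole paths. Since $L_0$ and $L_1$ are closed,
$p\in Z$. This proves~\ref{it:short}.

Let $q\in M\setminus Z$, say $q\notin L_k$. Choose a neighborhood $W$ of
$q$ whose closure misses $L_k$ and $p$. For large $n$, the paths
$v_{s_n}$ miss $W$. So Lemma~\ref{lm:mono}, with $L=L_{1-k}$, applies to
the restriction of $v$ to $[s_n,s_{n+1}]\times[0,1]$. The energy of this
restriction tends to zero, so its image misses $W'$ for all large $n$.
Taking a finite cover by such sets $W'$, we conclude that
\begin{equation}\label{eq:avoid}
F\subset M\setminus Z\text{ compact}\quad\Longrightarrow\quad
v(S_\sigma)\cap F=\emptyset\text{ for large }\sigma.
\end{equation}
By~\eqref{eq:sep} we have $Z\subset N$, so $Z$ is compact, and we may
shrink $U$ to have compact closure. Apply~\eqref{eq:avoid} to
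$F=\partial U$. For large $\sigma$, the connected set $v(S_\sigma)$
misses $\partial U$, and it meets $U$ by~\ref{it:short}. So it lies in
$U$.
\end{proof}

\section{Periods}\label{sec:periods}

We return to the hyperk\"ahler manifold $M$ and the family $\LL$ of
Section~\ref{sec:intro}, and fix a countable subset $Q\subset M$. Chains
are smooth singular chains with integer coefficients.

\begin{df}
A {\bf $Q$-polygon} is a $2$-chain $C$ in $M$ together with a finite
decomposition $\partial C=\sum_ic_i$, where $c_i$ is a $1$-chain in
$L_i$ and $\partial c_i$ is supported in $Q$. Its {\bf period} is
$\int_C\Omega$.
\end{df}

\begin{lm}\label{lm:count}
The periods of $Q$-polygons form a countable subgroup
$\Gamma_Q\subset\C$.
\end{lm}

\begin{proof}
The $Q$-polygons form a group, on which the period is a homomorphism.
Recall that a manifold has countable homology, being an increasing union
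of a sequence of compact manifolds with boundary.

Let $G_i$ be the group of $1$-chains in $L_i$ with boundary supported in
$Q$, modulo boundaries of $2$-chains in $L_i$. The boundary map from
$G_i$ to the free abelian group on $Q$ has kernel $H_1(L_i)$. So each
$G_i$ is countable, and so is $\bigoplus_iG_i$. It therefore suffices to
count the periods of those $Q$-polygons whose image $([c_i])_i$ in
$\bigoplus_iG_i$ is zero. For such a polygon, $c_i=\partial D_i$ with
$D_i$ a $2$-chain in $L_i$, and we take $D_i=0$ if $c_i=0$. Then
$C-\sum_iD_i$ is a cycle, and since $\Omega|_{L_i}=0$, the integral of
$\Omega$ over it is $\int_C\Omega$. So this period is a value of
$[\Omega]$ on the countable group $H_2(M)$.
\end{proof}

\section{Proofs of main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{tm:period}]
Choose a countable $Q\subset M$ that contains a dense subset of
$L_i\cap L_j$ for all $i,j\in A$, and let $\Gamma=\Gamma_Q$. Let $u$ be
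as in the theorem. By~\eqref{eq:phase}, the form $u^*\Omega$ is
absolutely integrable. We construct a $Q$-polygon with period
$\int_\Sigma u^*\Omega$.

Take pairwise disjoint half-disk neighborhoods of the punctures, and
identify each punctured half-disk with $S_0$ by $z\mapsto-e^{-\pi z}$.
Consider one of these ends. Let $v:S_0\to M$ be the restriction of $u$,
and denote the adjacent Lagrangians by $L_0,L_1$, so that
$v(s,k)\in L_k$. Take $U,\lambda,f$ from Proposition~\ref{pr:exact}.
Take $p$ and $s_n$ from Proposition~\ref{pr:ends}, applied with
$\omega=\omega_\Theta$. For a path $\gamma$ in $U$ from $L_0$ to $L_1$,
put
\[
a(\gamma)=\int_\gamma\lambda-f(\gamma(1)).
\]
Since $\lambda$ is bounded near $p$ and $f(p)=0$,
Proposition~\ref{pr:ends}\ref{it:short} gives $a(v_{s_n})\to0$.

Let $B\subset U$ be an open ball around $p$, and let $Y_k$ be the
component of $L_k\cap B$ that contains $p$. By
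Proposition~\ref{pr:ends}, we can fix $\sigma\in\{s_n\}$ so large that
$v(S_\sigma)\subset U$ and the path $\gamma=v_\sigma$ lies in $B$, with
$\gamma(k)\in Y_k$ for $k=0,1$. For $s_n>\sigma$, Stokes' theorem gives
\[
\int_{[\sigma,s_n]\times[0,1]}v^*\Omega=a(v_{s_n})-a(\gamma).
\]
Letting $n\to\infty$, we find
\begin{equation}\label{eq:end}
\int_{S_\sigma}v^*\Omega=-a(\gamma).
\end{equation}

Now we cap off $\gamma$. The set $Y_0\cap Y_1$ is a neighborhood of $p$
in $L_0\cap L_1$, so it contains a point $q\in Q$. Let $b_k$ be a path
in $Y_k$ from $\gamma(k)$ to $q$. The cycle $b_0-b_1-\gamma$ bounds a
$2$-chain $D$ in the ball $B$. As $f(q)=0$, Stokes' theorem gives
\begin{equation}\label{eq:cap}
\int_D\Omega=0-\bigl(f(q)-f(\gamma(1))\bigr)-\int_\gamma\lambda
=-a(\gamma).
\end{equation}

Do this at every puncture. Removing $(\sigma,\infty)\times[0,1]$ from
each end leaves a compact oriented surface with corners $\Sigma'$.
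Triangulate it, so that $u|_{\Sigma'}$ becomes a $2$-chain, and regard
each $\gamma$ above as the $1$-chain given by this triangulation. Let
$C$ be the sum of $u|_{\Sigma'}$ and all the caps $D$. The paths
$\gamma$ cancel in $\partial C$. What remains is one curve for each
component of $\partial\Sigma$, lying in the Lagrangian that labels the
component. This curve is closed if the component is a circle. Otherwise
it has been prolonged at both ends by paths $b_k$, so its endpoints lie
in $Q$. Thus $C$ is a $Q$-polygon. By~\eqref{eq:end}
and~\eqref{eq:cap},
\[
\int_\Sigma u^*\Omega=\int_C\Omega\in\Gamma. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tm:main}]
With $\Gamma$ as in Theorem~\ref{tm:period}, let
\[
P=\bigl\{xJ+yK \bigm| x+\ii y=w/|w|\text{ for some }
w\in\Gamma\setminus\{0\}\bigr\}.
\]
This is a countable subset of $R_I$. Suppose $\Theta=xJ+yK\in R_I$
admits a non-constant finite energy $\Theta$-holomorphic map $u$ from a
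nice Riemann surface with boundary in $\LL$. Then $E_g(u)>0$.
By~\eqref{eq:phase} and Theorem~\ref{tm:period}, the number
$\frac12(x+\ii y)E_g(u)$ is a non-zero element of $\Gamma$. Hence
$\Theta\in P$.
\end{proof}

\begin{rem}\label{rem:bounded}
Separation at infinity enters only through Proposition~\ref{pr:ends},
and that proposition also holds without it if $v(S_0)$ lies in a compact
set $F_0$. Indeed, the subsequence in part~\ref{it:short} then exists by
compactness of $F_0$, and part~\ref{it:conf} is~\eqref{eq:avoid} with
$F=F_0\setminus U$. So Theorem~\ref{tm:period} remains true, with the
same $\Gamma$, if at each puncture either the adjacent Lagrangians are
separated at infinity or $u$ maps a neighborhood of the puncture into a
compact set.
\end{rem}

\end{document}
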